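\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\D}{\mathcal{D}^b_{\mathrm{coh}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Picbar}{\overline{\operatorname{Pic}}{}}

\begin{document}

\title{Theta curves and Fourier-Mukai transforms for holomorphic
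symplectic four-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Sawon's twisted Fourier-Mukai equivalence
between a holomorphic symplectic four-fold fibred by Jacobians of genus
two curves and its dual fibration. The kernel is written down directly:
up to a line bundle, it is the ideal sheaf of a determinantal locus.
Autoduality of the singular fibres, an input to the original proof,
becomes a corollary.
\end{abstract}

\section{Introduction}

Mukai~\cite{mukai81} showed that the Poincar\'e bundle identifies the
derived category of an abelian variety with that of its dual.
Sawon~\cite{sawon} extended this to a compact Lagrangian fibration,
singular fibres included. His four-folds are the compactified relative
Jacobians $Z^d\to\PP^2$ of the genus two curves on a K3 double plane.
His main theorem~\cite[\S4.3]{sawon} says that a twisted universal
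sheaf induces an equivalence
$$\D(P,\beta^{-1})\longrightarrow\D(Z^1),$$
where $P\cong Z^0$ is the compactified relative Picard scheme of $Z^1$
and $\beta$ is the gerbe obstructing a global universal sheaf. We give
a simpler proof of this result (Theorem~\ref{main}), including the
isomorphism $P\cong Z^0$ (Corollary~\ref{dual}).

The main difficulty is to extend the Poincar\'e bundle to a flat family
of sheaves on the singular fibres. Sawon takes this from the
autoduality theorem of Esteves and Kleiman~\cite{ek}, which is proved
for nodes and cusps by means of flag schemes. He then obtains an
equivalence for $Z^0$ from a theorem of Bridgeland and
Maciocia~\cite{bm}, extracts a vanishing theorem on the singular
fibres, and passes to $Z^1$ with C\u{a}ld\u{a}raru's twisted
criterion~\cite{caldararu}. The usual route today is Arinkin's
theorem~\cite{arinkin}, carried over to all degrees by Addington,
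Donovan, and Meachan~\cite{adm}. Arinkin constructs his sheaf by
descent from Hilbert schemes of points, using Haiman's isospectral
Hilbert scheme (or, for double points, its curvilinear part). Recently
Bai~\cite{bai} gave another construction, by deforming an
autoequivalence of the Hilbert scheme of an elliptic K3 surface. These
later methods work in every genus.

In genus two one can do without all of these constructions. A degree
zero line bundle $F$ on a smooth curve $C$ determines a translate
$$W_F=\{G\in\Pic^1C\mid\Hom(F,G)\neq0\}$$
of the theta curve $\Theta$, and the bundles $\cO(\Theta-W_F)$ make up
the dual abelian surface. We keep this formula when $C$ is singular and
$F$ is not locally free, but we compute $\Hom(F,G)$ \emph{on the K3
surface}. The union of the curves $W_F$ is then the degeneracy locus of
an $(r+2)\times r$ matrix on the smooth variety $Z^1\times Z^0$. It has
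the expected codimension, three, so it is Cohen-Macaulay and therefore
flat over $Z^0$. Its ideal sheaf gives the kernel. No description of
the individual singular fibres is needed, and the curves may have
singularities worse than nodes and cusps.

Several ideas are borrowed. Our kernel is the genus two analogue of the
ideal of the diagonal for elliptic fibrations (see~\cite{bk}).
Translates of theta divisors, and the use of the Abel map to recover
$F$, appear in~\cite{ek}. Degeneracy loci of Ext complexes on products
of moduli spaces were used by Ellingsrud and Str{\o}mme~\cite{es} and
by Markman~\cite{markman}. The dimension count in
Theorem~\ref{equivalence} is Sawon's, following~\cite{bm}, although we
need only an elementary form of it. Recognizing a component of a moduli
space from a derived equivalence is also done in~\cite{arinkin}. What
we add is the determinantal construction of the flat family.

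Section 2 recalls some standard tools. In Section 3 we introduce the
four-folds and construct the kernel. In Section 4 we show that it
induces an equivalence, identify the dual fibration, and deduce the
twisted statement. We work over $\CC$, and points are closed unless we
say otherwise.

\section{FM transforms and families of sheaves}

Here we state the usual criterion for an equivalence and some facts
about complexes of vector bundles. We then recall the definition of the
dual fibration and its gerbe.

\subsection{Fourier-Mukai transforms}

A sheaf $\cU$ on a product $X\times M$ of smooth projective varieties
defines a functor
$$\Phi^{\cU}_{M\to X}:\D(M)\to\D(X),\qquad
\cE\mapsto\mathbf{R}\pi_{X*}(\cU\otimes^{\mathbf L}\pi_M^*\cE).$$
We write $\cU_m$ for the restriction of $\cU$ to $X\times\{m\}$.

\begin{theorem}[Bondal-Orlov~\cite{bo}, Bridgeland~\cite{bridgeland}]
\label{criterion}
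Suppose that $\dim X=\dim M$, that $X$ has trivial canonical bundle,
and that $\cU$ is flat over $M$. If $\Hom(\cU_m,\cU_m)=\CC$ for all
$m$, and $\Ext^i_X(\cU_m,\cU_{m'})=0$ for all $i$ and all $m\neq m'$,
then $\Phi^{\cU}_{M\to X}$ is an equivalence.
\end{theorem}

\subsection{Ext complexes}

Let $V$ be a smooth projective variety, and let $\cF$ and $\cG$ be
sheaves on $V\times T$ which are flat over $T$. The complex
$\mathbf{R}\pi_{T*}\mathbf{R}\mathcal{H}om(\cF,\cG)$ is perfect and
commutes with base change. Near a point $\tau\in T$ it is therefore
represented by a minimal complex $A^{\bullet}$ of free sheaves, with
$$\operatorname{rank}A^i=\dim\Ext^i_V(\cF_\tau,\cG_\tau).$$
We call $A^\bullet$ the \emph{Ext complex} at $\tau$. Ours will have
either two or three terms, and we need one fact for each case.

\begin{theorem}[Eagon-Northcott~\cite{en}]
\label{determinantal}
Let $W$ be the subscheme of a smooth variety defined by the maximal
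minors of an $(r+2)\times r$ matrix of functions. If $W$ has
codimension at least three, then it is empty or Cohen-Macaulay of pure
codimension three.
\end{theorem}

\begin{lemma}
\label{acyclic}
Let $0\to A^1\to A^2\to A^3\to0$ be a complex of vector bundles on a
smooth variety. If it is exact outside a closed subset of codimension
at least three, then it is exact.
\end{lemma}

\begin{proof}
The map $A^1\to\ker(A^2\to A^3)$ of reflexive sheaves is an isomorphism
in codimension one, hence everywhere. So the cokernel of $A^2\to A^3$
has projective dimension at most two. By the Auslander-Buchsbaum
formula, each component of its support has codimension at most two.
Thus the cokernel is zero.
\end{proof}

\subsection{Dual fibrations and twisted transforms}
\label{twisted}

Let $X\to B$ be a flat projective morphism with integral fibres $X_t$.
By Altman and Kleiman~\cite[Theorem 3.1]{ak}, the \'etale sheaf of flat
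families of torsion-free rank one sheaves on the fibres is represented
by a $B$-scheme $\Picbar(X/B)$, whose connected components are proper
over $B$.

\begin{definition}
The dual fibration $P=\Picbar^0(X/B)$ is the locus in $\Picbar(X/B)$
whose fibre over $t$ is the connected component of $\cO_{X_t}$ in
$\Picbar(X_t)$.
\end{definition}

In our case $P$ will turn out to be open and closed, so there is no
ambiguity about its scheme structure. A \emph{twisted universal sheaf}
$\cV$ consists of universal sheaves $\cV_i$ on $X\times P_i$, for an
\'etale or analytic cover $\{P_i\}$ of $P$, together with isomorphisms
on the overlaps. On triple overlaps these compose to units
$\beta_{ijk}$, which represent a gerbe $\beta\in\mathrm{H}^2(P,\cO^*)$.
For $X$ and $P$ smooth and projective, the formula above defines a
functor $\Phi^{\cV}_{P\to X}:\D(P,\beta^{-1})\to\D(X)$ on the derived
category of $\beta^{-1}$-twisted sheaves~\cite{caldararu}.

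\section{The four-folds and their theta curves}

We first recall the spaces $Z^d$. We then construct a flat family of
sheaves on $Z^1$ parametrized by $Z^0$, and check that its members are
distinct.

\subsection{The spaces $Z^d$}

Let $S$ be a double cover of the plane branched over a smooth sextic,
and let $H$ be the pull-back of a line, so that $H^2=2$. Put
$B:=|H|\cong\PP^2$. We assume only that every curve $C_t$, $t\in B$, is
integral; equivalently, the sextic has no tritangent. Each $C_t$ is a
Gorenstein curve of arithmetic genus two and a double cover of a line.

Let $Z^d\to B$ be the compactified relative Jacobian of degree $d$. Its
points are the torsion-free rank one sheaves with Euler characteristic
$d-1$ on the curves $C_t$. We use two classical facts.
\begin{enumerate}
\item The space $Z^d$ is the moduli space of stable sheaves on $S$ with
Mukai vector $(0,H,d-1)$. It is a smooth projective four-fold with a
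holomorphic symplectic form, and so has trivial canonical bundle
(Mukai~\cite{mukai84}).
\item The map $Z^d\to B$ is flat, and its fibres $Z^d_t$ are integral
surfaces (Altman, Iarrobino, and Kleiman~\cite{aik}).
\end{enumerate}
Universal sheaves on $S\times Z^d$ exist \'etale locally on $Z^d$, and
are unique up to line bundles from the base.

\subsection{A determinantal locus}

Let $G\in Z^1$ and $F\in Z^0$, regarded as sheaves on $S$. A non-zero
map between them, in either direction, forces their supports to agree
and is injective. Since $\chi(G)>\chi(F)$, we get
$\Ext^2_S(F,G)=\Hom(G,F)^{\vee}=0$. Riemann-Roch gives
$\chi(F,G)=-H^2=-2$. The Ext complex of the local universal sheaves at
$(G,F)$ therefore has the form
$$a:\cO^{\oplus r}\longrightarrow\cO^{\oplus(r+2)},\qquad
r=\dim\Hom(F,G).$$

\begin{definition}
Let $W\subset Z^1\times Z^0$ be the subscheme defined by the
$r\times r$ minors of $a$, and let $W_F\subset Z^1$ be its fibre over
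$F\in Z^0$.
\end{definition}

These minors generate the second Fitting ideal of the relative $\Ext^1$
sheaf $\operatorname{coker}a$. So the definition is independent of
choices, makes sense globally, and commutes with base change. The
points of $W$ are the pairs with $\Hom(F,G)\neq0$. Where $r\leq1$ the
scheme structure has a similar description.

\begin{lemma}
\label{points}
Let $f:T\to Z^1\times Z^0$ classify flat families $\cG$ and $\cF$ on
$S\times T$, with $\dim\Hom(\cF_\tau,\cG_\tau)\leq1$ for all
$\tau\in T$. Then $f$ factors through $W$ if and only if, locally on
$T$, there is a map $\cF\to\cG$ which is non-zero on every fibre.
\end{lemma}

\begin{proof}
If $r=0$ at some point, both conditions fail. Otherwise the Ext complex
on $T$ is locally $a:\cO_T\to\cO_T^{\oplus3}$. Maps $\cF\to\cG$ are the
sections of $\ker a$, and those which are non-zero on every fibre are
the units in $\ker a$. So both conditions say that $a=0$.
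\end{proof}

\begin{proposition}
\label{flat}
The scheme $W$ is flat over $Z^0$, with Cohen-Macaulay fibres of pure
dimension one. It is a subscheme of $Y:=Z^1\times_BZ^0$.
\end{proposition}

\begin{proof}
Fix $F\in Z^0$, with support $C$. Every $G\in W_F$ is a non-split
extension
$$0\to F\to G\to\cO_x\to0$$
for some $x\in C$. If $x$ is a smooth point then $G\cong F(x)$, and
these sheaves form a family of dimension at most one. Suppose $x$ is
one of the finitely many singular points. Since $\Hom(\cO_x,F)=0$ and
$\chi(\cO_x,F)=0$, Serre duality on $S$ gives
$$\dim\Ext^1_S(\cO_x,F)=\dim\Ext^2_S(\cO_x,F)=\dim\Hom(F,\cO_x)\leq2.$$
The inequality holds because $F$ pushes forward to a rank two bundle on
a line, and so is locally generated by two elements. The non-split
extensions at $x$ are thus parametrized, up to scale, by a point or a
$\PP^1$. Hence $\dim W_F\leq1$, and $\dim W\leq5$.

By Theorem~\ref{determinantal}, $W$ is Cohen-Macaulay of pure dimension
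five. It maps to the smooth four-fold $Z^0$ with fibres of dimension at
most one. The map is therefore flat~\cite[Theorem 23.1]{matsumura}, and
its fibres are Cohen-Macaulay of pure dimension one.

Let $W^{\circ}\subset W$ be the open subscheme where the support of $F$
is smooth. By flatness it is schematically dense, so it suffices to
show that $W^\circ\subset Y$. On $W^\circ$ we have $r=1$, since a
degree one line bundle on a smooth genus two curve has $h^0\leq1$.
\'Etale locally on $W^\circ$, Lemma~\ref{points} gives a map
$\cF\to\cG$ which is injective on fibres, and hence
injective~\cite[Theorem 22.5]{matsumura}. So $\cF$ is a sheaf on the
family of curves which carries $\cG$. In other words, the two maps
$W^\circ\to B$ agree.
\end{proof}

\subsection{The kernel}

Let $\cI\subset\cO_Y$ be the ideal sheaf of $W$. Both $Y$ and $W$ are
flat over $Z^0$. Hence so is $\cI$, and for $F\in Z^0_t$ its
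restriction $\cI_F$ is the ideal of the curve $W_F$ in the integral
surface $Z^1_t$. In particular $\cI_F$ is torsion-free of rank one on
$Z^1_t$.

A Cohen-Macaulay subscheme of pure codimension one in a smooth variety
is a Cartier divisor. This shows that $\cI_F$ is a line bundle on
$Z^1_t$ when $C_t$ is smooth. It also applies to the base change
$\Theta\subset Z^1$ of $W\subset Y$ along the section $B\to Z^0$,
$t\mapsto\cO_{C_t}$, because $\Theta$ is flat over $B$ with
Cohen-Macaulay curves as fibres.

\begin{definition}
Let $\cU:=\cI\otimes\pi_{Z^1}^*\cO(\Theta)$, regarded as a sheaf on
$Z^1\times Z^0$.
\end{definition}

Thus $\cU$ is a flat family of torsion-free rank one sheaves on the
fibres of $Z^1$, and $\cU_F\cong\cO_{Z^1_t}$ when $F=\cO_{C_t}$.

\begin{lemma}
\label{distinct}
If $\cU_F\cong\cU_{F'}$ then $F\cong F'$.
\end{lemma}

\begin{proof}
The sheaves $F$ and $F'$ must lie on the same curve $C=C_t$, and
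$\cI_F\cong\cI_{F'}$. Choose a degree two line bundle $L$ on $C$ such
that $L\otimes\omega_C^{-1}$ is isomorphic to neither $F$ nor $F'$. The
ideal of the diagonal in $C\times C$ defines the Abel map
$$\alpha:C\to Z^1_t,\qquad x\mapsto L\otimes I_x.$$
We will recover $F$ from $\alpha^*\cI_F$.

The sheaf $F\otimes L^{-1}\otimes\omega_C$ has degree zero and is not
$\cO_C$, so it has $h^0=0$ and $h^1=1$. By Serre duality on $C$, the
space $\Hom(F,L)$ is spanned by a single map $\phi$. This identifies
$F$ with $L\otimes I_D$, for a finite subscheme $D\subset C$.

We claim that $\alpha^{-1}(W_F)=D$ as schemes. Let $x:T\to C$ be a
morphism, and let $I_x$ be the ideal of its graph in $C\times T$. The
maps $F_T\to L_T\otimes I_x$ are those multiples $u\phi$, with $u$ a
function on $T$, which vanish on the graph. Such a map is non-zero on
every fibre exactly when $u$ is a unit. By Lemma~\ref{points}, $x$
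factors through $\alpha^{-1}(W_F)$ if and only if $x^*\phi=0$, that is,
if and only if $x$ factors through $D$. This proves the claim.

So the natural map $\alpha^*\cI_F\to\cO_C$ has image $I_D$, and it is
an isomorphism away from $D$. Therefore
$$(\alpha^*\cI_F)/\mathrm{torsion}\cong I_D\cong F\otimes L^{-1}.$$
The same holds for $F'$, and the lemma follows.
\end{proof}

\section{The equivalences}

We now show that $\cU$ induces an equivalence. This will force it to be
the universal sheaf of the dual fibration of $Z^1$.

\subsection{An untwisted transform}

\begin{theorem}
\label{equivalence}
The sheaf $\cU$ induces an equivalence
$\Phi^{\cU}_{Z^0\to Z^1}:\D(Z^0)\to\D(Z^1)$.
\end{theorem}

\begin{proof}
We check the conditions of Theorem~\ref{criterion}. A non-zero map
$\cU_F\to\cU_{F'}$ is a map of torsion-free rank one sheaves on one
integral surface, so it is injective. The two sheaves have the same
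Hilbert polynomial by flatness, so the map is an isomorphism. It
follows that $\Hom(\cU_F,\cU_F)=\CC$. For $F\neq F'$,
Lemma~\ref{distinct} and Serre duality give
$$\Hom(\cU_F,\cU_{F'})=0,\qquad
\Ext^4_{Z^1}(\cU_F,\cU_{F'})=\Hom(\cU_{F'},\cU_F)^\vee=0.$$
Thus, locally on the complement of the diagonal in $Z^0\times Z^0$, the
groups $\Ext^i_{Z^1}(\cU_F,\cU_{F'})$ are computed by an Ext complex
with three terms
$$0\to A^1\to A^2\to A^3\to0.$$

If $F$ and $F'$ lie on different curves then these groups vanish, as
$\cU_F$ and $\cU_{F'}$ have disjoint supports. Suppose that $F\neq F'$
lie on the same smooth curve $C_t$. Then
$N:=\cU_F^{-1}\otimes\cU_{F'}$ is a line bundle on the abelian surface
$Z^1_t$. It is algebraically trivial because $Z^0_t$ is connected, and
non-trivial by Lemma~\ref{distinct}. So all of its cohomology
vanishes~\cite[\S8]{mumford}. The fibre $Z^1_t$ has trivial normal
bundle, so
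$$\mathcal{E}xt^q_{Z^1}(\cU_F,\cU_{F'})\cong N\otimes\Lambda^q\CC^2,$$
and the Ext groups vanish by the local-to-global spectral sequence.

The remaining pairs lie on a common singular curve. They form a closed
subset of dimension at most $1+2+2=5$, hence of codimension at least
three. By Lemma~\ref{acyclic} the complex is exact there too. So all
the Ext groups vanish whenever $F\neq F'$.
\end{proof}

\subsection{Identifying the dual fibration}

\begin{corollary}
\label{dual}
The dual fibration $P=\Picbar^0(Z^1/B)$ is open and closed in
$\Picbar(Z^1/B)$, and $F\mapsto\cU_F$ is an isomorphism $Z^0\cong P$
over $B$. In particular, $\cU$ is a universal sheaf on $Z^1\times P$.
\end{corollary}

\begin{proof}
Put $Q:=\Picbar(Z^1/B)$. The family $\cU$ defines a proper $B$-morphism
$\rho:Z^0\to Q$, which is injective by Lemma~\ref{distinct}.

A tangent vector to $Q$ consists of a map
$b:T=\operatorname{Spec}\CC[\epsilon]/(\epsilon^2)\to B$ and a $T$-flat
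sheaf $\cE$ on $Z^1\times_BT$. Regarded as a sheaf on $Z^1\times T$,
$\cE$ determines $b$, since a local function $h$ on $B$ acts on it as
the scalar $b^*h$. So the second map in
$$T_FZ^0\stackrel{d\rho}{\longrightarrow}T_{\rho(F)}Q
\longrightarrow\Ext^1_{Z^1}(\cU_F,\cU_F)$$
is injective. The composition is the Kodaira-Spencer map of $\cU$. This
is the map which $\Phi^{\cU}_{Z^0\to Z^1}$ induces on self-extensions
of the skyscraper sheaf at $F$~\cite[\S4]{bridgeland}, so it is
bijective by Theorem~\ref{equivalence}. Hence $d\rho$ is bijective, and
$\rho$ is a closed embedding.

The local ring of $Q$ at $\rho(F)$ has embedding dimension four, and it
surjects onto the regular four-dimensional local ring of $Z^0$ at $F$.
This surjection must be an isomorphism, so $\rho$ is also an open
embedding. Finally, $\rho(Z^0_t)$ is connected, open and closed in
$Q_t$, and contains $\cO_{Z^1_t}$. It is therefore $P_t$.
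\end{proof}

\begin{remark}
In~\cite{sawon} the letter $P$ also denotes $\Picbar^0(Z^0/B)$, which
is the same space. Indeed, \'etale locally on $B$, tensoring with a
degree one line bundle identifies $Z^0$ with $Z^1$, and hence
identifies their duals. Two choices differ by a translation. This acts
trivially on $\Pic^0$ of each smooth fibre, and hence on the variety
$P$. So the local identifications of the duals glue.
\end{remark}

\subsection{The twisted transform}

We can now deduce the main theorem of~\cite{sawon}.

\begin{theorem}
\label{main}
Let $\cV$ be any twisted universal sheaf on $Z^1\times P$, with gerbe
$\beta\in\mathrm{H}^2(P,\cO^*)$. Then
$$\Phi^{\cV}_{P\to Z^1}:\D(P,\beta^{-1})\to\D(Z^1)$$
is an equivalence of triangulated categories.
\end{theorem}

\begin{proof}
We use the notation of Subsection~\ref{twisted}. By
Corollary~\ref{dual}, both $\cU$ and $\cV_i$ are universal families of
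simple sheaves over $P_i$. So
$\cN_i:=\pi_{P*}\mathcal{H}om(\cU,\cV_i)$ is a line bundle on $P_i$,
and evaluation gives $\cU\otimes\pi_P^*\cN_i\cong\cV_i$. The gluing
maps of $\cV$ make the $\cN_i$ into a $\beta$-twisted line bundle
$\cN$, with $\cV\cong\cU\otimes\pi_P^*\cN$. Thus $\Phi^{\cV}_{P\to Z^1}$
is the composition
$$\D(P,\beta^{-1})\xrightarrow{\ \otimes\cN\ }\D(P)
\xrightarrow{\ \Phi^{\cU}\ }\D(Z^1).$$
The first functor has inverse $\otimes\cN^{-1}$, and the second is an
equivalence by Theorem~\ref{equivalence}.
\end{proof}

\begin{remark}
Since $\cU$ is a global universal sheaf, the class $\beta$ is trivial.
It is asserted in~\cite[\S4.3]{sawon} that $\beta$ is non-zero because
$Z^1$ has no section. That inference fails, as the divisor $\Theta$
does the job of a section in normalizing the kernel, but Sawon's proof
of the equivalence does not depend on it. The existence of an untwisted
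equivalence between $Z^0$ and $Z^1$ is due to Addington, Donovan, and
Meachan~\cite[Theorem B and Proposition 2.1]{adm}, who derive it from
Arinkin's theorem.
\end{remark}

\begin{remark}
For curves of genus $g\geq2$ on a K3 surface, the analogous locus in
$Z^{g-1}\times Z^0$ has codimension $g+1$ over the smooth curves, while
its expected codimension is $2g-1$. These agree only for $g=2$, which
is why the argument is special to four-folds.
\end{remark}

\end{document}
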